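\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stable Non-Synchronizability in the Plane]
{A Short Proof of Stable Non-Synchronizability in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map of the plane is synchronizable if, in suitable coordinates, one
coordinate of an orbit can be recovered asymptotically by driving a
copy of the map with the other. Le~Calvez, Martens, Tresser and Worfolk
used prime ends to find real-analytic homeomorphisms near which, in the
$C^0$ topology, no homeomorphism has this property. We give a short
proof of their theorem, based on one winding number computation. The
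perturbations need not be invertible, and for our example they may have
any finite size.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 Pecora and Carroll \cite{PC} discovered that a chaotic system
can force a copy of itself to follow its motion by transmitting only
some of its coordinates. Tresser, Worfolk and Bass \cite{TWB} named this
{\it master-slave synchronization}, and studied which systems acquire
the property after a change of coordinates (see also \cite{MPTW}). We
need their definitions only for maps of the plane.

Let $G:\R^2\to\R^2$ be continuous. A {\it coordinate system} is a
homeomorphism $h:\R^2\to\R\times\R$. As explained in
\cite[Section 1]{LMTW}, choosing $h$ amounts to choosing a product
structure, whose two foliations consist of the coordinate lines. Write
$h\circ G\circ h^{-1}=(g_1,g_2)$. Each orbit $(x(n),y(n))_{n\geq 0}$ of
this map drives the {\it slave equation}
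$$
Y(n+1)=g_2(x(n),Y(n))\,,
$$
of which $y(n)$ is one solution. The pair $(G,h)$ is {\it
synchronizing} if, for every orbit and every $Y(0)$, the distance
between $Y(n)$ and $y(n)$ tends to zero. Any distance which defines the
usual topology of $\R$ may be used here. The map $G$ is {\it
synchronizable} if $(G,h)$ is synchronizing for some $h$.

Among linear maps, the synchronizable ones are dense \cite{TWB}. One is
thus led to ask whether, for nonlinear maps, an obstruction to
synchronization can survive all small perturbations.

\begin{definition}
A homeomorphism of $\R^2$ is {\it stably non-synchronizable} if it has a
$C^0$ neighborhood containing no synchronizable homeomorphism.
\end{definition}

Le~Calvez, Martens, Tresser and Worfolk answered the question as
follows.

\begin{theorem}[\cite{LMTW}] \label{thm:old}
Some real-analytic homeomorphism of $\R^2$ is stably
non-synchronizable.
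\end{theorem}

Their proof, the only earlier one we know, starts from a map which
twists two invariant annuli. An isotopy of arcs and Alexander's Lemma
show that each arc crossing the first annulus has a point which is
mapped further along the arc. The second annulus is then used to obtain
a second fixed point for the slave equation driven by a fixed point of
the map. Since a perturbation can destroy the boundary circles, they
construct open invariant annuli for the perturbed map, compactify them
by prime ends, and control the resulting rotation numbers.

We keep from \cite{LMTW} the twisted annulus, the use of a fixed point
as driving orbit, and the aim of finding a point mapped forward along a
coordinate line. The main change is to bound the annulus by circles
which are mapped strictly {\it inward}. The hypotheses then become
strict inequalities on compact sets, so perturbations require no
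separate treatment, and the desired point comes from following an
argument around a triangle. This use of a triangle of pairs of
parameters is classical: it is the device in Hopf's proof of the theorem
of turning tangents \cite{Ho}, and similar computations occur in proofs
of the Poincar\'e--Birkhoff theorem \cite{Bi,BN}. A second annulus turns
out to be unnecessary, and we use no invariant annulus, covering space
or prime end.

Identify $\R^2$ with $\C$, let $D_r=\{|z|\leq r\}$, and put
$r_k=\sqrt{e^{2\pi k}-1}$. We prove the following explicit form of
Theorem \ref{thm:old}.

\begin{theorem} \label{thm:main}
The map
$$
F(z)=z-\tfrac14\, z\, e^{i\log(1+|z|^2)}
$$
is a real-analytic homeomorphism of $\C$. If $G:\C\to\C$ is continuous
and, for some integer $k\geq 1$,
$$
|G-F|<\tfrac14\, r_k \quad\text{on } D_{r_{k+1}}\,,
$$
then $G$ is not synchronizable.
\end{theorem}

The case $k=1$ gives Theorem \ref{thm:old} for the compact-open
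topology, hence also for the uniform and Whitney $C^0$ topologies.
Moreover, since $r_k\to\infty$, no continuous map at finite uniform
distance from $F$ is synchronizable.

\section{Proof of Theorem \ref{thm:main}}

Two standard facts of plane topology are used. A continuous map of a
closed disk into itself has a fixed point (Brouwer). A continuous
function $\Phi$ from a closed triangle to $\C\setminus\{0\}$ has a {\it
continuous argument}, that is, a continuous real function $\omega$ with
$\Phi=|\Phi|e^{i\omega}$.

Fix $0<a<b$ and let $\A=\{a\leq |z|\leq b\}$. We consider the following
conditions on a continuous map $G:\C\to\C$.

\medskip
{\it
i) $|G|<a$ on $D_a$, and $|G|<b$ on $D_b$.

\smallskip
ii) There is a continuous function $\theta:[a,b]\to\R$, with
$\theta(a)=0$ and $\theta(b)=2\pi$, such that
$$
\re\left[e^{-i\theta(|z|)}\left(1-\frac{G(z)}{z}\right)\right]>0
\quad\text{for all } z\in\A\,.
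$$
}

\noindent
Informally, $ii)$ says that $G(z)/z$ turns once around $1$ as $z$
crosses $\A$. The first lemma takes the place of
\cite[Lemma 1]{LMTW}.

\begin{lemma} \label{lemma:1}
Assume that $G$ satisfies $i)$ and $ii)$, and let $\g:[0,1]\to\A$ be
continuous with $|\g(0)|=a$ and $|\g(1)|=b$. Then $G(\g(s))=\g(t)$ for
some $s\leq t$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:1}]
If not, the function
$$
\Phi(s,t)=1-\frac{G(\g(s))}{\g(t)}
$$
has no zero on the triangle $0\leq s\leq t\leq 1$, so it has a
continuous argument $\omega$ there. We follow $\omega$ from $(0,0)$ to
$(1,1)$ along two routes.

First take the sides $s=0$ and $t=1$. By $i)$,
$$
|G(\g(0))|<a\leq|\g(t)| \qquad\text{and}\qquad |G(\g(s))|<b=|\g(1)|\,.
$$
Hence $\re\Phi>0$, that is $\cos\omega>0$, on both sides. Adding a
multiple of $2\pi$ to $\omega$, we may assume $|\omega(0,0)|<\pi/2$. By
continuity $|\omega|<\pi/2$ along the whole route, and so
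$$
\omega(1,1)<\pi/2\,.
$$

Now take the diagonal. By $ii)$, the continuous function
$\omega(t,t)-\theta(|\g(t)|)$ has positive cosine. It equals
$\omega(0,0)$ at $t=0$, so it too stays in $(-\pi/2,\pi/2)$. At $t=1$
this gives
$$
\omega(1,1)>3\pi/2\,,
$$
a contradiction.
\end{proof}

Applied to a coordinate line through a fixed point, Lemma
\ref{lemma:1} rules out synchronization.

\begin{lemma} \label{lemma:2}
A continuous map $G$ satisfying $i)$ and $ii)$ is not synchronizable.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:2}]
By $i)$ and Brouwer's theorem, $G$ has a fixed point $z_0$ with
$|z_0|<a$. Let $h$ be any coordinate system and write
$h(z_0)=(x_0,y_0)$. For the constant orbit $(x_0,y_0)$, the slave
equation is $Y(n+1)=\psi(Y(n))$, where $\psi(y)=g_2(x_0,y)$.

The path $\g(y)=h^{-1}(x_0,y)$, $y\geq y_0$, starts at $z_0$ and leaves
$D_b$, because $h(D_b)$ is compact. Let $y_2$ be the first parameter
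with $|\g|=b$, and $y_1$ the last one before $y_2$ with $|\g|=a$. Then
$y_0<y_1<y_2$ and $\g([y_1,y_2])\subset\A$. Lemma \ref{lemma:1}, applied
to this piece of $\g$, gives $y_0<s\leq t$ with $G(\g(s))=\g(t)$. Thus
$$
\psi(s)=t\geq s\,.
$$
If $\psi$ has a fixed point in $[s,\infty)$, take it as $Y(0)$.
Otherwise $\psi(y)>y$ on all of $[s,\infty)$ by the intermediate value
theorem, and we take $Y(0)=s$. In both cases $Y(n)\geq s>y_0$ for every
$n$. So $Y(n)$ does not tend to $y_0$, and $(G,h)$ is not synchronizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u(r)=\log(1+r^2)$ and $R(z)=ze^{iu(|z|)}$, so that $F(z)=z-R(z)/4$.
The map $R$ is real-analytic because $1+|z|^2$ is a positive polynomial,
and
$$
\|DR(z)\|\leq 1+|z|\,u'(|z|)=1+\frac{2|z|^2}{1+|z|^2}<3\,.
$$
So $F$ differs from the identity by a map with Lipschitz constant at
most $3/4$. By the contraction principle, $F$ is a homeomorphism of
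$\C$.

Let $G$ and $k$ be as in the statement, and set $a=r_k$, $b=r_{k+1}$.
Then $u(a)=2\pi k$ and $u(b)=2\pi(k+1)$, so $F(z)=3z/4$ on the circles
$|z|=a$ and $|z|=b$. Being a homeomorphism of the plane, $F$ therefore
maps $D_a$ onto $D_{3a/4}$ and $D_b$ onto $D_{3b/4}$. Since $|G-F|<a/4$
on $D_b$, condition $i)$ holds for $G$.

Next put $\theta=u-2\pi k$. For $z\in\A$ we have
$1-F(z)/z=\frac14e^{i\theta(|z|)}$, hence
$$
\left|e^{-i\theta(|z|)}\left(1-\frac{G(z)}{z}\right)-\frac14\right|
=\frac{|G(z)-F(z)|}{|z|}<\frac14\,.
$$
This gives $ii)$, and Lemma \ref{lemma:2} shows that $G$ is not
synchronizable.
\end{proof}

\end{document}
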